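# SYZ fibrations for all Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Grassmannian $Gr(k,n)$ with $2\le k\le n-2$ and every Kähler form, we construct a Lagrangian torus fibration with singularities on the complement of the standard anticanonical divisor. We also give an explicit non-archimedean fibration on a domain in the Marsh–Rietsch mirror. The two fibrations have the same base, the same codimension-two singular locus and the same integral affine structure. Disc counts on the fibres give the Marsh–Rietsch superpotential. Such a pair was previously known for $Gr(2,4)$.

## 1. Introduction

Fix $k,l\ge2$ and put $n=k+l$, $N=kl$. Let $G=Gr(k,n)_{\mathbb C}$, and let $s$ be the product of the $n$ cyclically consecutive Plücker coordinates. Put $D=\{s=0\}$ and $X=G\setminus D$. The SYZ picture [Au] predicts that the Marsh–Rietsch mirror [MR] is dual to a Lagrangian torus fibration on $X$.

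### Previous results

- Yu and Yuan [YY] constructed such a dual pair for $Gr(2,4)$ with the Fubini–Study form, and left the general case open. To my knowledge this is the best previous result. It uses that the maximal torus acts with complexity $(k-1)(l-1)=1$.
- Chan, Leung and Li [CLL] constructed special Lagrangian fibrations for quadrics, including $Gr(2,4)$, and for certain two-step flag varieties.
- For $Gr(2,n)$, Nohara and Ueda [NU] glued mirror charts by wall-crossing, and Hong, Kim and Lau [HKL] added charts from immersed Lagrangians. Neither paper gives a dual pair of fibrations. The introduction of [NU] poses the problem of finding a Lagrangian torus fibration on an anticanonical complement that accounts for Rietsch's mirror.
- Nishinou, Nohara and Ueda [NNU] computed the disc potential of Gelfand–Cetlin tori for all $(k,n)$. The Gelfand–Cetlin system does not restrict to a torus fibration of $X$.

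Lagrangian torus fibrations in other general settings are constructed in [R, EM, FP].

### The mirror

Let $\Lambda=\mathbb C((T^{\mathbb R}))$, with $|T|=e^{-1}$. Index the Plücker coordinates $p_\lambda$ of $Gr(k,n)_\Lambda\cong Gr(l,n)_\Lambda$ by partitions in the $k\times l$ box, where $\lambda$ corresponds to the columns $\{\lambda_m+k+1-m\}$. Normalize $p_\emptyset=1$ and write $p_{m,j}=p_{(j^m)}$.

The $n$ *frozen* partitions are $\emptyset$, $(l^m)$ for $0<m<k$, $(j^k)$ for $0<j<l$, and $(l^k)$. Let $Y$ be the locus where all frozen $p_\nu$ are nonzero. The Marsh–Rietsch superpotential is $W=\sum_\nu W_\nu$, where
$$W_\nu=p_{\nu+\square}/p_\nu\quad(\nu\ne(l^k)),\qquad W_{(l^k)}=T\,p_{k-1,l-1}/p_{k,l}.$$

Put $\deg p_\lambda=|\lambda|$ and $\deg T=n$. Let $\mathcal F$ consist of the functions
$$p_\lambda/p_\nu\quad(\nu\text{ frozen},\ \lambda\supsetneq\nu),\qquad Tp_\lambda/p_{k,l}\quad(\lambda\supseteq((l-1)^{k-1})).$$
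All have positive degree. For a point $y$ of the Berkovich space $Y^{\rm an}$ define
$$R=R(y)=\max_{f\in\mathcal F}|f(y)|^{1/\deg f},\qquad \|p_{m,j}\|=\max_{\lambda\supseteq(j^m)}|p_\lambda(y)|\,R^{mj-|\lambda|},\tag{1.1}$$
$$\mathcal Y=\{R<1\},\qquad \pi^\vee(y)=\Big(-\log\frac{\|p_{m,j}\|}{\|p_{m-1,j-1}\|}\Big)_{(m,j)\in[k]\times[l]}.\tag{1.2}$$

### The base

Draw the following *arrows* on the grid $[k]\times[l]$, coloured by frozen partitions:

- vertical arrows $a_{m,j}\colon(m,j)\to(m+1,j)$, of colour $(l^m)$;
- horizontal arrows $(m,j)\to(m,j+1)$, of colour $(j^k)$;
- a bottom arrow into $(1,1)$, of colour $\emptyset$, and a top arrow out of $(k,l)$, of colour $(l^k)$.

For $(d,u)\in\mathbb R\times\mathbb R^N$ put $\ell_a(d,u)=u_{\rm head}-u_{\rm tail}$. Here the tail of the bottom arrow has value $0$ and the head of the top arrow has value $d$. Write $\ell_a(u)=\ell_a(1,u)$ and $\ell_{\min}=\min_a\ell_a$. The base is the open Gelfand–Cetlin polytope $B=\{u:\ell_{\min}(u)>0\}$.

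Let $A(u)$ be the set of arrows attaining the minimum. Let $B_0\subset B$ consist of the points of the following three types, and put $\Gamma=B\setminus B_0$.

- **(R)** The arrows in $A(u)$ have distinct colours.
- **(W)** $A(u)$ consists of two arrows of the same colour.
- **(S)** $A(u)$ consists of the four sides of a unit square.

For $a\ne b$ of the same colour put $\chi_{ab}=\sum(\epsilon_{m+1,j+1}-\epsilon_{m,j})\in\mathbb Z^N$. The sum is over the lowest corners $(m,j)$ of the unit squares between $a$ and $b$, and the $\epsilon_{m,j}$ are the standard basis vectors. Give $B_0$ the following integral affine charts.

- Near a point of type (R), use $u$.
- Near a point of type (W) or (S), choose $a\neq b$ in $A(u)$ of the same colour. Use $\min(\ell_a,\ell_b)$ together with a basis of the integral linear forms in $u$ that kill $\chi_{ab}$.

### The theorem

A point of $B$ is *smooth* for $\pi\colon X\to B$ if it has a chart $\psi\colon U\to\mathbb R^N$ such that $\psi\circ\pi$ is the moment map of a free $N$-torus action on $\pi^{-1}(U)$ whose orbits are the fibres. It is *smooth* for $\pi^\vee$ if it has a chart such that $\psi\circ\pi^\vee$ is isomorphic to the tropicalization map of $\mathbb G_m^N$ over $\psi(U)$. In both cases these charts form an integral affine structure; see [KS, §§3–4].

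**Theorem.** *Let $\omega$ be any Kähler form on $G$, scaled so that a line has area $1$. There is a proper continuous surjection $\pi\colon X\to B$ with the following properties.*

1. *The map $\pi^\vee\colon\mathcal Y\to B$ is also a proper continuous surjection. The smooth loci of $\pi$ and $\pi^\vee$ both equal $B_0$. The singular locus $\Gamma$ is polyhedral of pure codimension two.*
2. *Both maps induce the integral affine structure above.*
3. *All fibres of $\pi$ are connected, and $\pi^{-1}(\Gamma)$ has measure zero.*
4. *Let $u$ lie in the dense open set where $|A(u)|=1$, and put $L=\pi^{-1}(u)$. There is an $\omega$-compatible integrable complex structure on $G$, standard near $D$, for which all nonconstant discs on $L$ have Maslov index at least $2$, and those of index $2$ are regular. The components of $D$ are labelled $D_\nu$ by the colours, and the disc counts $n_\beta$ satisfy*
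$$\sum_{\mathrm{Maslov}(\beta)=2,\ \beta\cdot D_\nu=1}n_\beta\,T^{\omega(\beta)}\mathbf y^{\partial\beta}=W_\nu(y)\qquad(\mathbf y\in H^1(L;U_\Lambda)).$$

Here $U_\Lambda=\{|x|=1\}$. The point $y\in(\pi^\vee)^{-1}(u)$ is given by $p_{m,j}/p_{m-1,j-1}=T^{u_{m,j}}\mathbf y^{\gamma_{m,j}}$, where $\gamma_{m,j}\in H_1(L)$ is the cycle with action coordinate $u_{m,j}$.

The theorem extends the duality of [YY] to all $(k,n)$ and all Kähler forms, and gives a fibration of the kind requested in [NU].

Three limitations should be noted. The map $\pi$ is defined by a flow, whereas that of [YY] has a closed formula. Over $\Gamma$ I prove only that $\pi$ is continuous with compact connected fibres, and I do not describe these fibres further; this is the notion of fibration in [Y, Definition 1.2], without the word "special". Finally, the complex structure in (4) depends on $u$.

We often use *transposition*, the isomorphism $Gr(k,n)\cong Gr(l,n)$ taking $p_\lambda$ to $p_{\lambda^t}$. It exchanges horizontal and vertical arrows and respects all the definitions above.

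## 2. The affine structure

Let $\mathcal K=\{\ell_a\ge0\text{ for all }a\}\subset\mathbb R^{1+N}$. Put $g_s=(n,(m+j-1)_{m,j})$, so that $\ell_a(g_s)=1$ for all $a$. Let
$$M=\{(d,u)\in\mathbb Z^{1+N}:n\mid d\}=\mathbb Zg_s\oplus\mathbb Z^N.$$
The map
$$u\mapsto\hat u=(1,u)-\ell_{\min}(u)\,g_s$$
identifies $B$ with $\partial\mathcal K\cap\{d<1\}$, and $A(u)$ lists the facets containing $\hat u$. A set of forms $\ell_a$ is independent exactly when its arrows contain no undirected cycle. In that case it is part of a $\mathbb Z$-basis, given by a spanning tree.

Regard $\chi_{ab}$ as a vector with $d=0$. Then $\ell_a(\chi_{ab})=\ell_b(\chi_{ab})=1$. So the charts of §1 are homeomorphisms, compatible with $u$ where $\ell_a\ne\ell_b$. For a square, order the other two sides $a',b'$ so that $\ell_a-\ell_b=\ell_{a'}-\ell_{b'}$. This relation shows that $B_0$ is open and that the two choices of chart agree.

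By the splitting of $M$, the integral affine functions near a point of type (R) or (W) are
$$\xi(\hat u)+\text{const},\qquad \xi\in M^*,\quad \xi(g_s)=0\ \text{in type (R)},\quad \xi(\chi_{ab})=0\ \text{in type (W)}.\tag{2.1}$$

**Lemma 2.1.** *The set $\Gamma$ has pure codimension two, and the affine structure extends over no point of $\Gamma$.*

*Proof.* Let $a\neq b$ have the same colour. No other $\ell_c$ vanishes identically on the face $\mathcal K_{ab}=\{\ell_a=\ell_b=0\}$. For horizontal $a,b$, a witness is $u_{m,j}=j+2m$ with the heads of $a,b$ lowered by one and $d$ large.

The arrow set of a facet of $\mathcal K_{ab}$ has rank three. So it consists of three arrows or is a unit square, and at most one unit square contains $a,b$. A face whose relative interior lies over $\Gamma$ is a proper face of some $\mathcal K_{ab}$, different from the square face. It is an intersection of facets of $\mathcal K_{ab}$, so it lies in one with exactly three arrows. Thus the points of $\Gamma$ with $A(u)=\{a,b,c\}$ are dense in $\Gamma$, which proves the first claim.

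Near such a point, $\partial\mathcal K=\{\min(\ell_a,\ell_b,\ell_c)=0\}$. Take a continuous function that is locally affine on $B_0$. It is affine on each of the three facets. Hence it is the restriction of a unique affine function on $\mathbb R^{1+N}$, and any two of the facets determine that function. By (2.1) its linear part kills $\chi_{ab}$ and $\chi_{ac}$, where $\chi_{ac}$ means $g_s$ if the colours differ. These two vectors are independent. So at most $N-1$ such functions are independent modulo constants, and they cannot form a chart. ∎

For parts (1) and (2) it therefore suffices to show that both maps are proper continuous surjections, smooth over $B_0$, with the stated charts.

## 3. The mirror fibration

The use of maxima in (1.1) follows the focus-focus model of [KS]. We will see that (1.2) is a non-archimedean Gelfand–Cetlin map.

Put $y_{m,j}=p_{m,j}/p_{m-1,j-1}$ and $w_a=y_{\rm head}/y_{\rm tail}$, with values $1$ and $T$ at the two outer ends. The $y_{m,j}$ identify $Y^\circ=\{\text{all }p_{m,j}\ne0\}$ with $\mathbb G_m^N$ [MR]. For fixed $0<m<k$ put $\mathbf p_0=(1,0)$ and $\mathbf p_j=(p_{m,j},p_{(j^m,1)})$. A three-term Plücker relation gives
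$$\det(\mathbf p_{j-1},\mathbf p_j)=p_{m+1,j}\,p_{m-1,j-1}=w_{a_{m,j}}\,p_{m,j-1}\,p_{m,j}.\tag{3.1}$$
Telescoping and transposing gives the known formula
$$W_\nu=\sum_{a\text{ of colour }\nu}w_a.\tag{3.2}$$

Fix $y\in Y^{\rm an}$. For the moment allow any $R\ge R(y)$ in the definition of $\|p_{m,j}\|$. Then $\|p_{m,j}\|>0$, and $\|p_\nu\|=|p_\nu|$ for frozen $\nu$. Extend $\|\cdot\|$ multiplicatively to Laurent monomials in the $p_{m,j}$ and $T$, with $\|T\|=|T|$.

All our statements are homogeneous. Choose $\varpi\in\Lambda$ with $|\varpi|=R$, and replace $p_\lambda$ and $T$ by $\varpi^{-|\lambda|}p_\lambda$ and $\varpi^{-n}T$. This reduces us to $R=1$. Then $y$ is represented over its completed residue field by a matrix $(v_1,\dots,v_n)$ with entries of norm at most $1$, where $v_1,\dots,v_k$ is the standard basis. Vectors and tensors carry the maximum norm.

**Lemma 3.1.** *We have $\|w_a\|\le R$ for every arrow $a$.*

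*Proof.* For the bottom and top arrows this follows from $R\ge R(y)$.

Put $c=k+j-m+1$. We have $\lambda\supseteq(j^m)$ exactly when at least $m$ columns of $p_\lambda$ have index at least $c$. So $\|p_{m,j}\|$ is the largest norm of an $m\times m$ minor of $Q_c=(v_c,\dots,v_n)$. One inequality is Laplace expansion, and the other follows by adjoining standard basis vectors.

Hence $\|y_{m,j}\|$ is the $m$-th singular value $\sigma_m(Q_c)$. By Smith normal form, this is the distance from $Q_c$ to the matrices of rank less than $m$. Therefore
$$\sigma_{m+1}(Q_c)\le\sigma_m(Q_{c+1})\le\sigma_m(Q_c),$$
which are the remaining inequalities. ∎

Call $a$ *tight* if $\|w_a\|=R$, and *slack* otherwise. Call $v_{c_1}\wedge\dots\wedge v_{c_m}$ *optimal for $(m,j)$* if all $c_i\ge k+j-m+1$ and its norm is $\|p_{m,j}\|$. After scaling to norm one, a nonzero wedge *reduces* to an $m$-plane over the residue field. Put
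$$\Omega_{m,j}=v_{k+j-m+1}\wedge\dots\wedge v_{k+j},$$
and let $P_m$ be the reduction of $\Omega_{m,0}$. Call $(m,j)$ *standard* if all its optimal wedges reduce to $P_m$.

**Lemma 3.2.** *Let $m,j\ge1$.*

*(a) If $m=k$, or if all arrows $a_{m,i}$ are slack, then $(m,j)$ is standard.*

*(b) We have $\|p_{m,j}\|=|p_{m,j}|$, unless $(m,j)$ is the lowest corner of a unit square lying between two tight arrows of the same colour.*

*(c) If all horizontal arrows are slack, then $\Omega_{m,j}$ is optimal.*

*(d) If $(m,j)$ is standard and the bottom arrow is slack, every $\lambda$ attaining $\|p_{m,j}\|$ has exactly $m$ rows.*

*Proof.* Let $\Omega$ be optimal for $(m,i-1)$, and let $\Omega'=v_1'\wedge\dots\wedge v_m'$ be optimal for $(m,i)$. The tensor
$$\sum_r(-1)^r(\Omega\wedge v_r')\otimes(v_1'\wedge\dots\widehat{v_r'}\dots\wedge v_m')$$
has norm at most $\|p_{m+1,i}\,p_{m-1,i-1}\|=\|w_{a_{m,i}}\|\,|\Omega|\,|\Omega'|$. It is a bilinear function of $(\Omega,\Omega')$ defined over $\mathbb Z$. Over any field, it vanishes on two nonzero decomposable vectors only if they are proportional. So if $a_{m,i}$ is slack, $\Omega$ and $\Omega'$ have the same reduction. Since $\Omega_{m,0}$ is optimal for $(m,0)$, this proves (a).

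Suppose that $m=k$, or that $a_{m,i}$ is slack for all $i\le j$, or that it is slack for all $i>j$. Then every optimal wedge for $(m,j)$ has the reduction of $\Omega_{m,0}$ or of $\Omega_{m,l}$. Both of these have norm equal to that of their minor in the last $m$ rows. For $\Omega_{m,l}$ this holds because $(l^m)$ is frozen.

If $\lambda$ attains $\|p_{m,j}\|$, the wedge of its last $m$ columns is optimal. The minor of that wedge in the last $m$ rows is $p_{(\lambda_1,\dots,\lambda_m)}$. So truncating $\lambda$ to $m$ rows preserves maximality. By transposition, under the corresponding hypothesis on horizontal arrows, so does truncating $\lambda$ to $j$ columns. This proves (b) and (c).

In (d), the first $k-m$ columns of $p_\lambda$ must have residues spanning a complement of $P_m$. The bottom arrow is slack, so $|v_c|<1$ for $c>k$. Hence these columns are $v_1,\dots,v_{k-m}$. ∎

For fixed $j$ the planes spanned by the $\Omega_{m,j}$ are nested. A plane between $P_{m-1}$ and $P_{m+1}$ has at most two nonzero Plücker coordinates. This gives the following fact.

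$(*)$ *If $\Omega_{m\pm1,j}$ reduce to $P_{m\pm1}$, then $|\Omega_{m,j}|=|\mathbf p_j|$. If also $|p_{(j^m,1)}|<|p_{m,j}|$, then $\Omega_{m,j}$ reduces to $P_m$.*

**Lemma 3.3.** *(a) If all arrows are slack, then each $\|p_{m,j}\|$ is attained only at $(j^m)$, and $R>R(y)$.*

*(b) Let $R=R(y)$, and suppose the set of tight arrows has type (W) or (S). Then $|W_\nu|=R$ for the colour $\nu$ of some tight arrow.*

*Proof.* (a) The first claim is Lemma 3.2(a),(d) and its transpose. With the slackness of the bottom and top arrows, it gives $|f|<1$ for all $f\in\mathcal F$.

(b) Suppose not. We claim that $(m,l)$ is standard for all $0<m<k$. If no arrow of colour $(l^m)$ is tight, use Lemma 3.2(a). Otherwise all tight vertical arrows have this colour, and $(*)$ applies because $|W_{(l^m)}|<1$.

Lemma 3.2(d) now gives $|p_\lambda/p_{m,l}|<1$ for $\lambda\supsetneq(l^m)$. The transposed inequalities hold too, and the bottom and top arrows are slack. So $R(y)<1$, a contradiction. ∎

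From now on $R=R(y)$ unless stated otherwise, and $u=\pi^\vee(y)$. By Lemmas 3.1 and 3.3(a), $R=e^{-\ell_{\min}(u)}$, and the tight arrows form $A(u)$. Thus $\mathcal Y$ is the preimage of $B$ under the map $Y^{\rm an}\to\mathbb R^N$ given by (1.2). This map is continuous, since $R\ge|T|^{1/n}$. It is proper: over a compact set all $|p_\lambda|\le R^{|\lambda|}$ are bounded, and the frozen $|p_\nu|=\|p_\nu\|$ are bounded away from zero.

**Proposition 3.4.** *The map $\pi^\vee$ is surjective, and it is smooth over $B_0$ with the charts of §1.*

*Proof. Type (R).* If $\pi^\vee(y)$ has type (R), Lemma 3.2(b) gives $y\in Y^\circ$ and $\pi^\vee(y)=\operatorname{trop}(y)$.

Conversely, let $y\in Y^\circ$ with $\operatorname{trop}(y)$ of type (R), and put $R'=\max|w_a|$. The numbers $R\ge R(y)$ for which all $\|p_{m,j}\|=|p_{m,j}|$ form a half-line $[R_0,\infty)$. If $R_0>R'$, all arrows are slack at $R_0$, and Lemma 3.3(a) allows us to decrease $R_0$. Hence $R(y)\le R_0\le R'$. By (3.2) some $|W_\nu|$ equals $R'$, so $R'\le R(y)$. Therefore $\pi^\vee(y)=\operatorname{trop}(y)$. This settles type (R). Surjectivity follows by density and properness.

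*A torus chart.* Let $u_0$ have type (W) or (S). After transposing, $A(u_0)$ contains $a=a_{m,i}$ and $b=a_{m,i'}$ with $i<i'$. Let $U\subset B$ be the convex neighbourhood of $u_0$ on which every $\ell_c$ with $c\in A(u_0)$ is smaller than every $\ell_c$ with $c\notin A(u_0)$. Call $\{(m,j):i\le j<i'\}$ the *strip*, and put $\delta_j=\det(\mathbf p_{i-1},\mathbf p_j)$. Consider the $N$ functions
$$p_{m',j}\quad((m',j)\text{ off the strip}),\qquad \delta_j\quad(i<j\le i').\tag{3.3}$$
They identify their common nonvanishing locus $Y'\subset Y$ with $\mathbb G_m^N$. To see this we construct the inverse.

The determinants (3.1), including $\delta_i$, are monomials in (3.3). Solving $2\times2$ linear systems with invertible determinants, we recover:

- $\mathbf p_1,\dots,\mathbf p_{i-1}$ from (3.1) and their first entries;
- $\mathbf p_{i'}$ from $\delta_{i'}$ and its first entry, and then $\mathbf p_{i'+1},\dots,\mathbf p_l$ as before;
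- $\mathbf p_j$, for $j=i'-1,\dots,i$, from $\delta_j$ and $\det(\mathbf p_j,\mathbf p_{j+1})$.

Then $v_{k+j}$ is recovered inductively from $p_{(j^m,1)}$ and the $p_{m',j}$ with $m'\ne m+1$. This is a triangular linear system whose diagonal entries are of the form $\pm p_{m'',j-1}$ with $m''\ne m$. By (3.1), $p_{m+1,j}$ takes the prescribed value.

Over $U$, Lemma 3.2(b) gives $|p_{m',j}|=\|p_{m',j}\|$ off the strip. We claim that also
$$|\delta_j|=\|p_{m,i-1}\,p_{m,j}\,w_a\|\ \ (i<j<i'),\qquad |\delta_{i'}|=\|p_{m,i-1}\,p_{m,i'}\|\max(\|w_a\|,\|w_b\|).\tag{3.4}$$

*Type (W).* Normalize $R=1$. Lemma 3.2(a),(c) and $(*)$ give $\|p_{m,j}\|=|\mathbf p_j|$ for all $j$. The function
$$\operatorname{dist}(\mathbf p,\mathbf p')=\frac{|\det(\mathbf p,\mathbf p')|}{|\mathbf p|\,|\mathbf p'|}$$
is an ultrametric on the projective line. By (3.1), $\operatorname{dist}(\mathbf p_{j-1},\mathbf p_j)=\|w_{a_{m,j}}\|$. The steps $j=i$ and $j=i'$ are longer than all others. So $\operatorname{dist}(\mathbf p_{i-1},\mathbf p_j)=\|w_a\|$ for $i\le j<i'$.

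If only one of $a,b$ is tight, the ultrametric inequality gives $\operatorname{dist}(\mathbf p_{i-1},\mathbf p_{i'})=1$. If both are tight, Lemma 3.3(b) gives $\operatorname{dist}(\mathbf p_0,\mathbf p_l)=|W_{(l^m)}|=1$, with the same conclusion. This proves (3.4).

*Type (S).* Here $i'=i+1$. Over $U$ the function $w_a+w_b=\delta_{i+1}/(p_{m,i-1}p_{m,i+1})$ is regular. The other two sides of the square have monomials $hw_a$ and $hw_b$, where $h=y_{m,i+1}/y_{m+1,i}$.

If $\pi^\vee(y)$ has type (R), then $|w_a|=\|w_a\|\neq\|w_b\|=|w_b|$, and (3.4) is clear. Otherwise note that $h$ and the remaining monomials of these two colours do not involve $p_{m,i}$. Lemma 3.3(b) and (3.2) then give
$$|w_a+w_b|\max(1,|h|)=R=\max(\|w_a\|,\|w_b\|)\max(1,|h|),$$
which is (3.4).

*Conclusion.* The forms $-\log\|p_{m',j}\|=u_{m',j}+u_{m'-1,j-1}+\cdots$ are a $\mathbb Z$-basis of the integral linear forms in $u$. On $\chi_{ab}$ they equal $-1$ on the strip and $0$ off it. So (3.4) says that the tropicalization $\operatorname{trop}'$ of (3.3) equals $\psi\circ\pi^\vee$ over $U$, where $\psi$ is an integral affine transform of the chart of §1.

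Thus $(\pi^\vee)^{-1}(U)$ is a nonempty open subset of the connected space $(\operatorname{trop}')^{-1}(\psi(U))$. It is closed because it is proper over $\psi(U)$. The two spaces are therefore equal. ∎

## 4. Changing the Kähler potential

Normalize $dd^c=\frac{i}{2\pi}\partial\bar\partial$. On $X$ we have $\omega=dd^c\phi_\omega$, where $\phi_\omega=-\frac1n\log\|s\|^2$ for a suitable Hermitian metric. Call a smooth strictly plurisubharmonic function $\phi$ on $X$ *admissible* if $\phi/\phi_\omega\to1$ at infinity.

The next lemma is a variant of an argument of Eliashberg and Gromov [EG]. It identifies the finite-volume manifolds themselves, without passing to completions.

**Lemma 4.1.** *Let $\phi_0,\phi_1$ be admissible.*

*(a) For every compact $K$, some admissible function equals $\phi_0$ near $K$ and equals $\phi_1+\mathrm{const}$ outside a compact set.*

*(b) There is an exact symplectomorphism $\Theta\colon(X,d^c\phi_0)\to(X,d^c\phi_1)$.*

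*Proof.* (a) Take $x_0>\max_K\phi_0$. Choose a smooth function $f$ with $f=0$ on $(-\infty,x_0]$ and $f'=1$ on $[x_0+1,\infty)$. For small $\varepsilon>0$, the function $\phi_0-\varepsilon f(\phi_0)$ is strictly plurisubharmonic, because $f''(\phi_0)$ has compact support. Its difference with $\phi_1$ tends to $-\infty$. Take its regularized maximum with $\phi_1-C$, for $C$ large.

(b) Apply (a) repeatedly, alternating between $\phi_0$ and $\phi_1$. We obtain a strictly plurisubharmonic $\phi$ and an exhaustion by compact domains $K_i$ such that $\phi-\phi_{i\bmod2}$ is constant near $\partial K_i$. The Moser vector field of the segment from $\phi_0$ to $\phi$ vanishes near $\partial K_i$ for all even $i$, so it is complete. The same holds for the segment from $\phi$ to $\phi_1$, using odd $i$. Compose the two flows. ∎

A *deformation* is a piecewise smooth path $(\theta_r,L_r)$ with the following properties.

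- The form $d\theta_r$ is symplectic on $X$.
- Outside a fixed compact set, $\theta_r=d^c\phi_r$, with $\phi_r$ admissible uniformly in $r$.
- $L_r$ is a Lagrangian torus on which the periods of $\theta_r$ are independent of $r$.

In Lemma 4.1(b), each pair $(d^c\phi_0,L)$ deforms to $(d^c\phi_1,\Theta L)$. Indeed, the two flows move $L$ within a compact set, so $\phi$ may be replaced by a finite stage of its construction.

**Lemma 4.2.** *Suppose $(d^c\phi_\omega,L)$ deforms to $(d^c\phi,L')$ with $\phi$ admissible. Then some compactly supported diffeomorphism $f$ of $X$ maps $L'$ to $L$ and makes $f^*\omega$ a Kähler form on $G$. It induces the identification of $H_1(L')$ with $H_1(L)$ given by the deformation.*

*Proof.* The construction of Lemma 4.1(a) can be done for all $\phi_r$ at once. So we may change the $\theta_r$, outside a large compact set, to equal $d^c\phi_\omega$ near infinity. Precede the path by the segment from $d^c\phi_\omega$ to the new $\theta_0$, keeping $L$ fixed. Moser's argument now has compact support. It turns $L_r$ into an exact Lagrangian isotopy in $(X,\omega)$, which extends to a compactly supported Hamiltonian isotopy. Compose the Moser map with the inverse of the resulting Hamiltonian diffeomorphism. ∎

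## 5. A degeneration of $X$

### The toric degeneration

Label the Plücker coordinate of $G$ with columns $c_1<\dots<c_k$ as $Z_F$. Here $F\subset[k]\times[l]$ is the upper set consisting of the last $c_m-m$ cells of each row $m$. Give $Z_F$ the weight $g_F=(1,\mathbf 1_F)$.

Each colour $\nu$ corresponds to one cyclically consecutive coordinate $Z_\nu$. On its weight, $\ell_a$ equals $1$ if $a$ has colour $\nu$ and $0$ otherwise. Put $D_\nu=\{Z_\nu=0\}$. The weight of $s$ is $g_s$.

Embed the cone over $G$ in a vector space $\mathbb E$ by all monomials $z_\alpha$ of degree $n$ in the $Z_F$. Then $s$ is one of the coordinates, and $X$ is the slice $\{s=1\}$ of the image $C$. Let $C_t$ be the image of $C$ under $Z_F\mapsto t^{\sum mc_m}Z_F$. Let $\mathcal C\subset\mathbb E\times\mathbb C$ be the closure of this family.

We use the standard Gelfand–Cetlin degeneration [MS, Ch. 14]. The family $\mathcal C$ is flat over $\mathbb C$. Its scheme-theoretic central fibre is $C_0=\operatorname{Spec}\mathbb C[\mathcal K\cap M]$, on which each monomial in the $Z_F$ becomes the character of its weight. The $g_F$ generate the semigroup $\mathcal K\cap\mathbb Z^{1+N}$.

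Let $a\ne b$ have colour $\nu$, with $e$ unit squares between them. There are Plücker coordinates $Z_i=Z_{F_i}$ such that on $\mathcal C$
$$Z_1Z_2=t^eZ_3Z_4+Z_5Z_\nu.\tag{5.1}$$
Suppose $a,b$ are horizontal with tails $(m,j)$ and $(m',j)$, where $m<m'$. Let $H=\{(i,j'):j'>j\}$, so that $Z_H=Z_\nu$, and put
$$H_r^-=H\setminus\{(i,j+1):i\le r\},\qquad H_r^+=H\cup\{(i,j):i\ge r\}.$$
Take $F_1=H_m^-$, $F_2=H_{m'}^+$, $F_3=H_{m'}^-$, $F_4=H_m^+$ and $F_5=F_1\cup(F_2\setminus H)$. If $c_1,\dots,c_k$ are the columns of $Z_\nu$, then (5.1) is the rescaled three-term relation for $c_1-1<c_m<c_{m'}<c_k+1$. The vertical case follows by transposition. In both cases each unit square contributes $1$ to the exponent of $t$.

The following facts are read off from these sets.

- The weight of $Z_1Z_2/(Z_3Z_4)$ is $\chi_{ab}$.
- The pair $(\ell_a,\ell_b)$ equals $(0,1)$ on $g_{F_1}$, $(1,0)$ on $g_{F_2}$, and $(0,0)$ on the other three weights.
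- If $e=1$, then $F_1,\dots,F_4$ contain respectively one, three, none and all of the corners of the square.

### Parallel transport

On $\mathbb E$ put
$$\rho=\log(1+|z|^2),\qquad \Phi=\tfrac1n\big(\rho-\log(2+\rho)\big),\qquad\theta=d^c\Phi.$$
The function $\Phi$ is strictly plurisubharmonic, and $\Phi|_X$ is admissible. The moment map on $C_0$ is
$$\mu(z)=\frac1n\cdot\frac{1+\rho}{2+\rho}\cdot\frac{\sum|z_\alpha|^2g_\alpha}{1+|z|^2},$$
where $g_\alpha$ is the weight of $z_\alpha$. This is a radial rescaling of the Euclidean moment map. It identifies the space of compact torus orbits with $\mathcal K\cap\{d<1\}$.

Put $X_{\sigma,t}=C_t\cap\{s=\sigma\}$. For $\sigma,t>0$ this is the image of $X$ under a positive diagonal matrix. For an integer $q\ge n$, chosen below, put
$$X_t=X_{t^q,t},\qquad\mathcal X=\{(z,t):0\le t\le1,\ z\in X_t\}.$$
Then $X_1=X$, and $X_0$ is the toric boundary of $C_0$. So $X_0$ is the union of the orbits $O_u=\mu^{-1}(\hat u)$ for $u\in B$.

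We use symplectic parallel transport, following Ruan [R]. The use of a Łojasiewicz-type estimate for its convergence follows Harada and Kaveh [HK].

**Lemma 5.1.** *Let $S_t=\operatorname{diag}(t^{n_\alpha})$ with $n_\alpha\in\mathbb Z$, and let $\mathsf v(z)=(n_\alpha z_\alpha)$. For each closed ball in $\mathbb E$ there is $\gamma\in(0,1]$ such that $\operatorname{dist}(\mathsf v(z),T_z(S_tX))=O(t^\gamma)$, uniformly for $z\in S_tX$ in the ball and $0<t\le1$.*

*Proof.* Choose a semialgebraic curve $z(t)$ of points maximizing this distance for small $t$. If there are no such points there is nothing to prove. The curve is bounded, so its Puiseux expansion gives $tz'(t)=O(t^\gamma)$. Differentiating $S_t^{-1}z(t)\in X$ shows that $tz'(t)-\mathsf v(z(t))$ is tangent to $S_tX$. ∎

**Lemma 5.2.** *For large $q$, parallel transport in $\mathcal X$ for $d\theta$ exists for all $t\in(0,1]$ and changes $\rho$ by a uniformly bounded amount. On each bounded set, $|t\,dz/dt|=O(t^\gamma)$ for some $\gamma>0$.*

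*Proof.* Write $X_t=S_tX$. Let $g$ be the metric of $dd^c\Phi$. The velocity $t\,dz/dt$ is the $g$-normal component $\mathsf v^\perp$ of $\mathsf v$. So the last claim is Lemma 5.1.

Apply Lemma 5.1 to scalar matrices and the unit ball. This gives $\operatorname{dist}(x,T_xX)=O(|x|^{1-\gamma})$ on $X$, with $\gamma$ independent of $q$. The exponents of $S_t$ lie in $[q-q_0,q+q_0]$, with $q_0$ independent of $q$. Hence, if $\gamma q\ge2q_0+1$,
$$\operatorname{dist}(z,T_zX_t)=O\big(t^{\gamma q-2q_0}|z|^{1-\gamma}\big)=O\big(t|z|^{1-\gamma}\big).$$

Let $\mathsf e$ be the Euler field and suppose $|z|\ge1$. We have $g=O(|dz|^2/|z|^2)$, so $|\mathsf v^\perp|_g=O(1)$ and $|\mathsf e^\perp|_g=O(t|z|^{-\gamma})$. The term $-\log(2+\rho)$ in $\Phi$ ensures that $|\mathsf e|_g^{-2}=O((2+\rho)^2)$. The gradient of $\rho$ is parallel to $\mathsf e$, and $d\rho(\mathsf e)\le2$. Therefore
$$|d\rho(\mathsf v^\perp)|\le2|\mathsf e|_g^{-2}\,|g(\mathsf e^\perp,\mathsf v^\perp)|=O\big((2+\rho)^2\,t\,|z|^{-\gamma}\big)=O(t).$$
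So $d\rho/dt$ is bounded on $\{|z|\ge1\}$, which proves the remaining claims. ∎

### Local models

Fix such a $q$. A *model* at $O_u$ consists of:

- an open set $V\subset\mathbb C^r\times(\mathbb C^*)^{r'}$, invariant under rotations of the coordinates;
- subvarieties $V_t\subset V$, given either by $x_1\cdots x_r=t^e$ for some $e\geq 1$, or, with $r=4$, by $x_1x_2=t$ and $x_3x_4=t^q$;
- a smooth family of embeddings $\Psi_t\colon V\to\mathbb E$, for small $t\ge0$, which identifies $\bigcup V_t\times\{t\}$ with a neighbourhood of $O_u$ in $\mathcal X$.

We require that $\Psi_0$ is holomorphic, and that on $V_0$ each coordinate is the restriction of a character of $C_0$. The rotations preserving all $V_t$ form an $N$-torus $\mathbb T$, which acts freely when $t>0$.

**Proposition 5.3.** *There are models at all $O_u$ with $u\in B_0$. Near any orbit $O_{u'}$ common to two models, their torus actions agree up to an automorphism of the torus. The weight of $x_1\cdots x_r$ is $g_s$ in type (R) and $\chi_{ab}$ in type (W). In type (S) the model is of the second kind.*

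*Proof.* For a nonzero face of $\mathcal K$, let $\mathcal R$ be the ring of functions on the open subset of $\mathcal C$ where $Z_F\ne0$ for all $g_F$ in the face. Both $\mathcal R$ and $\mathcal R/(t)$ are domains, and the latter is the ring of the toric chart of the face. Let $\mathbf v$ be a tuple of Laurent monomials in these $Z_F$ whose weights form a basis of the intersection of $M$ with the span of the face. By flatness, lifts of local coordinates on $C_0$, together with $t$, are local coordinates on $\mathcal C$.

*Walls with $e\ge2$.* Put $x_1=Z_1/Z_3$ and $x_2=Z_2/Z_4$. Then $(x_1,x_2,\mathbf v)$ are coordinates on the toric chart. Relation (5.1) reads $x_1x_2=t^e+hs$ with $h$ a unit. Put
$$\tilde x_1=x_1,\qquad \tilde x_2=x_2/(1+t^{q-e}h).$$
In the coordinates $(\tilde x_1,\tilde x_2,\mathbf v,t)$, the equation $s=t^q$ becomes $\tilde x_1\tilde x_2=t^e$. This is a model.

*Squares and their two walls.* Define $x_1,x_2$ as before, and put $x_3=Z_\nu/Z_3$ and $x_4=s/x_3$. Up to units, $x_3$ and $x_4$ are the coordinates $Z_\nu$ and $Z_{\nu'}$ of the two colours of the square. The toric chart is the hypersurface $x_1x_2=hx_3x_4$, where $h$ is a monomial in $\mathbf v$. Since $Z_5/Z_4\equiv hx_4$ modulo $t$, relation (5.1) gives
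$$x_1x_2=t+hs+tf,\qquad f\in(x_3).\tag{5.2}$$

Put $I=(x_1,x_2,t)$. Relation (5.1) for the colour $\nu'$ reads $x_1'x_2'\equiv t$ modulo $x_4$. By their weights, $x_1'\equiv vx_1$ and $x_2'\equiv v^{-1}x_2$ modulo $t$, for a monomial $v$ in $\mathbf v$. Hence $x_1x_2-t\in tI+(x_4)$, and so $tf\in tI+(x_4)$.

The element $t$ is not a zero divisor modulo $x_4$, because $(t)$ is prime and does not contain $x_4$. So $f\in I+(x_4)$. In
$$\mathcal R/I=\mathbb C[x_3,x_4,\mathbf v^{\pm1}]/(x_3x_4)$$
the ideals $(x_3)$ and $(x_4)$ meet in zero. Thus $f\in I$, say $f=f_0t+f_1x_1+f_2x_2$. Put
$$\tilde x_1=x_1-tf_2,\qquad\tilde x_2=\frac{x_2-tf_1}{1+t(f_0+f_1f_2)+t^{q-1}h}.$$
By (5.2), $\tilde x_1\tilde x_2=t$ on $\{s=t^q\}$.

Along the square stratum, (5.2) shows that $t$ vanishes to second order. So $(\tilde x_1,\tilde x_2,x_3,x_4,\mathbf v)$ are coordinates on $\mathcal C$ there, and $\mathcal C\to\mathbb E$ is an immersion. The hypersurface $\{s=t^q\}$ lies in the normal hypersurface $\{x_3x_4=(\tilde x_1\tilde x_2)^q\}$, so locally they coincide. This gives a model of the second kind.

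Along the two walls one of $x_3,x_4$ is nonzero. Omitting the other gives a model of the first kind with the same action.

*Type (R).* The coordinates $Z_\nu$ of the colours in $A(u)$, multiplied by units, extend to monomial coordinates on the toric chart in which $s=x_1\cdots x_r$. So $(s,t)$ has a normal form independent of $t$. Locally there is therefore a smooth vector field $\zeta$ on $\mathcal C$ with $\zeta(t)=1$ and $\zeta(s)=0$.

In each chart treated above, the points of $X_0$ of type (R) form the two disjoint sets $\{x_1\ne0\}$ and $\{x_2\ne0\}$. Near $\{x_i\ne0\}$, take $\zeta=\partial_t$ in the coordinates $(\tilde x_i,s,\mathbf v,t)$ for a wall, or $(\tilde x_i,x_3,x_4,\mathbf v,t)$ for a square.

The loci $\{x_1=x_2=0\}$ of these finitely many charts are pairwise disjoint and closed in the part of $X_0$ over $B_0$. Choose disjoint closed invariant neighbourhoods of them inside their charts. A partition of unity gives a single $\zeta$ near the whole type (R) locus which agrees with our choices near these neighbourhoods.

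The flow of $\zeta$ defines maps $\Psi_t$ from a neighbourhood of each $O_u$ in $C_0$ to $C_t$, with $s\circ\Psi_t=s$. These are mutually compatible models with $V_t=\{s=t^q\}$. Where $\zeta$ was prescribed, its flow preserves the listed coordinates other than $t$. So these models are also compatible with the earlier ones, after shrinking the latter. ∎

## 6. The Lagrangian fibration

In each model, let $\bar\theta$ be the $\mathbb T$-average of the pullback of $\theta$ to $V\times[0,\varepsilon)$. Its restriction to $\mathcal X$ depends only on the action. By Proposition 5.3 and paracompactness, these restrictions glue to a form $\bar\theta$ on a neighbourhood in $\mathcal X$ of $\bigcup_{u\in B_0}O_u$.

Put $\eta=\bar\theta-\theta$, and let $\eta_t$ be its restriction to $V_t$. We need two facts in each model.

- At $t=0$, both $d\theta$ and $d\bar\theta$ are Kähler forms on $V$.
- As $t\to0$, $|\eta_t|\to0$ uniformly on compact sets.

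For the second fact, note that $\mathbb T$ acts on each component of $V_0$ through the compact torus of $C_0$, which preserves $\theta$. So $\eta$ restricts to zero on each component. By the equations of $V_t$, every limit of its tangent spaces lies in the span of the tangent spaces of these components.

Let $\mathbb E'=\mathbb E\setminus\bigcup_{u\in\Gamma}O_u$. Choose a locally finite partition of unity $(\varrho_i)_{i\geq 1}$ on $\mathbb E'$ with compact supports. Choose a smooth nonincreasing function $\varphi$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For numbers $t_i>0$ put
$$\kappa(z,t)=\sum_i\varrho_i(z)\varphi(t/t_i),\qquad\theta'=\theta+\kappa\eta.$$
Then $\kappa=1$ near $O_u$ for every $u\in B_0$.

**Lemma 6.1.** *For compact $K\subset\mathbb E'$ and $\varepsilon>0$ there is $t(K,\varepsilon)>0$, independent of the $t_i$, such that the following hold for $0<t\le t(K,\varepsilon)$.*

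- *The form $\eta$ is defined near $X_t\cap K$, and $d(\theta+r\kappa\eta)$ is symplectic on $X_t$ there for all $r\in[0,1]$.*
- *Every trajectory of parallel transport for $d\theta'$ through $X_t\cap K$ continues to time $0$, with remaining length at most $\varepsilon$.*

*Proof.* Cover $K\cap X_0$ by finitely many relatively compact parts of models. Only finitely many $\varrho_i$ occur there. We have
$$d\theta'=(1-\kappa)\,d\theta+\kappa\,d\bar\theta+d\kappa\wedge\eta.$$
The derivatives of $\kappa$ along $V$ are bounded independently of the $t_i$. By the two facts, $d\theta$ and $d\theta'$ uniformly tame the complex structure of $V_t$ for small $t$. This gives the first claim.

In each equation of $V_t$, choose the factor of smallest modulus. Add to $t\partial_t$ the multiples of the radial fields of these coordinates that make it tangent to $\mathcal X$. The resulting vector $h$ has norm $O(t^\gamma)$ for some $\gamma>0$. By uniform taming, the horizontal lift of $t\partial_t$ differs from $h$ by a vector whose norm is bounded by a constant times that of $d\theta'(h,\cdot)|_{V_t}$. So the horizontal lift has norm
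$$O\Big(t^\gamma+|\eta_t|\sum_i\frac t{t_i}\,\big|\varphi'(t/t_i)\big|\Big).$$
Each of the finitely many summands has integral at most $1$ against $dt/t$. Hence the remaining length tends to zero with the starting time, independently of the $t_i$. In particular the trajectory stays in the model. ∎

Choose $t_i<\min\big(2^{-i},\,t(\operatorname{supp}\varrho_i,2^{-i})\big)$. Then $d\theta'$ is symplectic on every $X_t$ with $t>0$, and $\theta'=\theta$ near $t=1$. For each $t_0>0$, the difference $\theta'-\theta$ has compact support in $\{t\ge t_0\}$. By Lemma 5.2, parallel transport gives exact symplectomorphisms
$$\Pi_t\colon(X,\theta)\to(X_t,\theta').$$

**Lemma 6.2.** *As $t\to0$, the maps $\Pi_t$ converge locally uniformly to a proper map $\Pi_0\colon X\to X_0$.*

*Proof.* A trajectory follows the flow of Lemma 5.2 until it meets the support of some $\varrho_i\varphi(t/t_i)$. After that it has length at most $2^{-i}$. So $\rho$ changes by a uniformly bounded amount along trajectories.

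Fix $\varepsilon>0$. Let $t$ be smaller than $t(\operatorname{supp}\varrho_i,\varepsilon)$ for the finitely many $i$ with $2^{-i}>\varepsilon$. Consider a trajectory starting in a fixed compact set, during the times $(0,t]$. Its length is $O(t^\gamma)$ before it meets one of the supports, and at most $\varepsilon$ afterwards. This proves convergence. The bound on $\rho$ gives properness. ∎

Let $\Theta\colon(X,d^c\phi_\omega)\to(X,\theta)$ be given by Lemma 4.1. Define $\pi$ by
$$\pi(x)=u\iff\Pi_0(\Theta(x))\in O_u.$$
This map is continuous and proper. For the rest of this section we suppress $\Theta$.

*Proof of parts (1) and (2).* Let $U$ be a small ball about a point of $B_0$. By Lemma 6.2, for all small $t$ the set $\Pi_t(\pi^{-1}(U))$ lies in an invariant part of one model where $\theta'=\bar\theta$. There parallel transport is $\mathbb T$-equivariant. It also preserves the moment map $\bar\mu$ obtained by evaluating $\bar\theta$ on the generators of $\mathbb T$. Hence $\pi^{-1}(U)$ carries a free Hamiltonian $\mathbb T$-action with moment map $\bar\mu\circ\Pi_0$.

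On each component of $V_0$ we have $\bar\theta=\theta$. So $\bar\mu\circ\Pi_0=\psi\circ\pi$, where $\psi$ is as follows.

- In types (R) and (W), $\mathbb T$ is the kernel of the character $g_s$ or $\chi_{ab}$. So $\psi$ is the chart (2.1).
- In type (S), write $\hat u=\sum_{i=1}^4n_i\operatorname{wt}(x_i)+m_0$, with $n_i\ge0$, $n_1n_2=n_3n_4=0$, and $m_0$ in the span of the square face. Then $\psi=(n_1-n_2,\,n_3-n_4,\,m_0)$, which is again an open embedding.

It follows that $\pi^{-1}(U)/\mathbb T\to U$ is a proper local homeomorphism, hence a finite covering. Near $O_u$ with $|A(u)|=1$, the family $\mathcal X$ and the horizontal lift of $\partial_t$ are smooth up to $t=0$. So exactly one trajectory ends at each point of such an orbit, and the covering has degree one. Thus $\pi$ is smooth over $B_0$. By properness it is surjective.

The induced affine structure is the required one in types (R) and (W). In type (S), the two charts differ by a homeomorphism that is locally integral affine off a polyhedral set of codimension two. Such a homeomorphism is integral affine. Proposition 3.4 and Lemma 2.1 complete the proof. ∎

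*Proof of part (3).* The charts preserve Lebesgue measure, so $\pi^{-1}(B_0)$ has symplectic volume $\operatorname{vol}(B)$. By the toric degeneration,
$$\operatorname{vol}(B)=\deg G/N!=\int_X\omega^N/N!.$$
So $\pi^{-1}(\Gamma)$ has measure zero, and $\pi^{-1}(B_0)$ is dense. Therefore $\pi^{-1}(u)$ is the decreasing intersection of the compact connected sets $\overline{\pi^{-1}(U\cap B_0)}$, over small balls $U$ about $u$. It is connected. ∎

## 7. Holomorphic discs

Let $|A(u)|=1$ and $L=\pi^{-1}(u)$. We first deform $L$ to a torus close to a toric orbit. We then count discs by the degeneration method of [NNU].

*The deformation.* Near $O_u$, the map $(s,t)\colon\mathcal C\to\mathbb C^2$ is a submersion. Parallel transport in $C_0$ moves $O_u$ to compact torus orbits $O^\sigma\subset X_{\sigma,0}$, for $0\le\sigma\le\sigma_0$ and some $\sigma_0>0$. Let $t>0$ be small, and identify each $X_{\sigma,t}$ with $X$ by its diagonal matrix. Concatenate four deformations.

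1. Pass from $(d^c\phi_\omega,L)$ to $(\theta,\Theta L)$, as in §4.
2. Apply $\Pi_\tau$ as $\tau$ decreases from $1$ to $t$.
3. Let $r$ decrease from $1$ to $0$. Use the form $\theta+r\kappa\eta$ on $X_t$, and the torus obtained from $O_u$ by parallel transport for this form from time $0$ to time $t$.
4. Let $\sigma$ increase from $0$ to $\sigma_0$. Use the form $\theta$ on $X_{\sigma+t^q,t}$, and the transport of $O^\sigma$ along $\tau\mapsto(\sigma+\tau^q,\tau)$ for $0\le\tau\le t$.

Parallel transport preserves periods, and $\eta$ vanishes on $O_u$. So this is a deformation in the sense of §4.

Let $G_t$ be the projectivization of $C_t$, viewed in Plücker space. The deformation ends at a torus $L_t\subset G_t$. As $t\to0$, these tori converge smoothly to a compact torus orbit $L_0$ in the open orbit of the toric variety $G_0$. By Lemma 4.2, it suffices to count holomorphic discs in $(G_t,L_t)$ for small $t$.

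*Disc classes.* For each arrow $a$, the toric discs
$$\zeta\mapsto[c_F\,\zeta^{\ell_a(g_F)}],\qquad[c_F]\in L_0,$$
are the standard discs in a chart $\mathbb C\times(\mathbb C^*)^{N-1}$ of $G_0$. They are regular and have Maslov index $2$. Boundary evaluation identifies their moduli space, with one marked point, with $L_0$. By the implicit function theorem they deform, with the same properties, to discs of a class $\beta_a$ in $(G_t,L_t)$.

Choose a basis of the relations $\sum n_Fg_F=0$. Each corresponding function $\prod Z_F^{n_F}$ is close to $1$ on $L_t$, so it has winding number zero on every loop. Hence each $\beta\in H_2(G_t,L_t)\cong\mathbb Z^{N+1}$ defines an integral linear form $\ell_\beta$ on $\mathbb Z^{1+N}$ by
$$\ell_\beta(g_F)=\beta\cdot\{Z_F=0\}.$$
We have $\ell_{\beta_a}=\ell_a$, and these forms generate the dual lattice. So $\beta\mapsto\ell_\beta$ is an isomorphism, and the Maslov index of $\beta$ is $2\ell_\beta(g_s)$.

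Suppose $\beta$ is represented by a nonconstant holomorphic disc. Then $\beta\neq0$, and positivity of intersections gives $\ell_\beta\ge0$ on $\mathcal K$. By Carathéodory's theorem, $\ell_\beta$ is a nonnegative combination of independent forms $\ell_a$. These are part of a $\mathbb Z$-basis, so the coefficients are integers. Their sum is $\ell_\beta(g_s)$. Thus the Maslov index is at least $2$, with equality only for the classes $\beta_a$.

*Counting.* Take discs of class $\beta_a$ in $(G_t,L_t)$ with $t\to0$. Choose diffeomorphisms of Plücker space that tend to the identity and move $L_t$ to $L_0$. The torus $L_0$ lies in a Lagrangian toric fibre of Plücker space, so Gromov compactness applies. A limit is a stable disc in $(G_0,L_0)$ whose intersection number with the hypersurface $\{s=0\}$ is $1$.

A nonconstant sphere contributes at least $n$ to this number. A nonconstant disc contributes at least $1$, by the maximum principle in the open orbit. So the limit is a single disc meeting $\{s=0\}$ at one point. The ratios of its coordinates have constant modulus on the boundary, and have no zeros or poles away from that point. It is therefore one of the toric discs.

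Consequently, for small $t$, the deformed toric discs are the only discs of class $\beta_a$. With the standard spin structure and orientations [CO], $n_{\beta_a}=1$.

*Areas.* In the coordinates $z_\alpha/s$, the boundary of a toric disc is the orbit of the cocharacter $\ell_a-d/n$, which kills $g_s$. So $\partial\beta_a=\gamma_{\rm head}-\gamma_{\rm tail}$, with the outer ends omitted. Periods are constant along the deformation, so
$$\int_{\partial\beta_a}d^c\phi_\omega=(\ell_a-d/n)(\hat u)=\ell_a(u)-\tfrac1n.$$
The Poincaré–Lelong formula adds $\frac1n\beta_a\cdot D=\frac1n$, so $\omega(\beta_a)=\ell_a(u)$. Hence
$$T^{\omega(\beta_a)}\mathbf y^{\partial\beta_a}=w_a(y).$$
By Proposition 3.4, $y$ lies in $(\pi^\vee)^{-1}(u)$. Finally, $\beta_a\cdot D_\nu$ equals $1$ if $a$ has colour $\nu$ and $0$ otherwise. Formula (3.2) gives part (4), and the theorem is proved. ∎
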